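# The Matveev–Piergallini theorem in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two generalised triangulations of a PL $n$-manifold, with the same number of vertices and at least two simplices each, are connected by Pachner moves that never create or remove a vertex. The same holds for ideal triangulations. This extends the three-dimensional theorem of Matveev, Piergallini and Amendola to all dimensions. We also show that no type of move can be omitted. In particular, the one-vertex triangulations of a closed PL 4-manifold are connected by the 2–4, 4–2 and 3–3 moves, and they fall into infinitely many classes if the 3–3 move is forbidden.

## 1. Introduction

Triangulations in this paper are generalised: $n$-simplices are glued in pairs along facets, and the link of a vertex may be any closed PL manifold. Precise definitions are in §2. Write $P_k$ for the Pachner move that replaces $k$ simplices by $n+2-k$. The moves $P_1$ and $P_{n+1}$ create and remove a vertex. We call the other moves $P_2,\dots,P_n$ **inner**.

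### Previous results

Pachner [Pa] proved that $P_1,\dots,P_{n+1}$ connect all triangulations of a closed PL $n$-manifold. Computations and state sums, however, often use one-vertex or ideal triangulations, and Pachner's paths leave these classes. The problem is whether inner moves suffice.

* For $n=2$ they do; see Hatcher [H].
* For $n=3$ they do, provided there are at least two tetrahedra. This is due to Matveev [Ma] and Piergallini [Pi] for one vertex, and to Benedetti–Petronio [BP] and Amendola [Am] in general. See Rubinstein–Segerman–Tillmann [RST] for the history and a unified proof. Later refinements such as [Se, BH, MST, GKS] are also three-dimensional.
* For $n\ge4$ the problem has, to my knowledge, remained open. Work on four-dimensional triangulations [BBS, ST] relies on Pachner's theorem, including the 1–5 move. Carter–Kauffman–Saito [CKS] and Korepanov [K] decompose the four-dimensional moves into others. Korepanov's list consists of the 3–3 move and two 0–2 moves, one of which adds a vertex.

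### New results

**Theorem A.** Let $T,T'$ be triangulations of dimension $n\ge3$, with the same number of vertices and at least two simplices each. Suppose that their boundaries are simplicial complexes, possibly empty. Let $h:|T|\to|T'|$ be a PL homeomorphism that restricts to a simplicial isomorphism of the boundaries. Then inner moves transform $T$ into a triangulation isomorphic to $T'$, by an isomorphism that agrees with $h$ on the boundary.

This includes one-vertex triangulations of closed manifolds and ideal triangulations of compact manifolds with boundary. Orientability is not assumed.

**Theorem B.** Let $T$ be a triangulation without boundary, of dimension $n\geq 3$, and let $2\le k\le n$. Consider the triangulations of $|T|$ that have as many vertices as $T$ and at least two simplices. They are not all connected by Pachner moves other than $P_k$ and its inverse $P_{n+2-k}$. If $2k=n+2$, they fall into infinitely many classes.

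One type of Pachner move does suffice if we add the vertex-preserving 0–2 moves $Z_2,\dots,Z_{n-1}$ defined in §3.

**Corollary C.** Fix any $j$ with $2\le j\le n$. In Theorem A, the inner moves may be replaced by $P_j,Z_2,\dots,Z_{n-1}$ and their inverses. For $n=4$, the 3–3 move and $Z_2^{\pm1}$ suffice.

### Method and credits

The starting point is the idea of Muramatsu, Suzuki and Taguchi [MST]: a 0–2 move followed by a Pachner move is a Pachner move of another type. They use it to derive all sixteen branched Matveev–Piergallini moves from one. We use the same identity in dimension $n$, in both directions. Read forwards, it gives Corollary C. Read backwards, it lets us insert useful complexes into any facet by inner moves.

From these we build a complex that merges a vertex into a neighbour. It plays the role of Matveev's arch [Ma, RST], and it works by cancelling a dipole in the sense of Ferri–Gagliardi [FG]. In dimension three, independence of the choice of arch is proved by sweeping a membrane across a ball. We replace that step by induction on the dimension and a leaf-exchange argument for spanning trees that goes back to Lovász [Lo].

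## 2. Conventions

A *complex* of dimension $n$ is a finite set of $n$-simplices, some of whose facets are glued in pairs by affine isomorphisms. Two different facets of one simplex may be glued. "Simplex" always means a top-dimensional simplex.

The vertices of an individual simplex are called *corners*. The *faces* of the complex (vertices, edges, and so on) are the identification classes of faces of its simplices. Unglued facets are *free*, and their union is the *boundary*. The link of a face has one simplex for each occurrence of that face in a simplex.

A *triangulation* is a connected complex such that

* no face is identified with itself by a non-identity map, and
* each vertex link is a PL ball or a closed PL manifold.

A vertex is *internal* if its link is a PL sphere, and *ideal* if its link is any other closed manifold. Interior faces of positive dimension have PL spheres as links.

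A face is **simple** if it occurs at most once in each simplex. Thus a vertex is simple exactly when no edge is a loop at it.

Juxtaposition denotes the union of disjoint sets of corners, and $*$ denotes the join. The boundary of a point is an empty join factor.

**Substitution.** We say that $T$ *contains* a complex $X$ if the simplices of $X$ are distinct simplices of $T$ and every gluing of $X$ is a gluing of $T$. The free facets of $X$ may be glued in $T$ in any way.

Suppose $X$ and $X'$ are triangulated PL $n$-balls with identified boundary triangulations. We can replace $X$ by $X'$, letting each free facet of $X'$ take the place of the corresponding facet of $X$. The result is again a triangulation. It is PL homeomorphic to $T$ by a map that is the identity outside the interior of $X$, since a PL homeomorphism between boundaries of balls extends over the balls.

The move $P_k$ is the substitution
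$$A*\partial B\ \longrightarrow\ \partial A*B,\qquad |B|=k,\quad |A|=n+2-k .$$
We write $T\sim T'$ if $T$ and $T'$ are related by inner moves and isomorphisms fixing the boundary. The class of $T$ is $[T]$.

If $A$ is a simple interior face of positive dimension with link $L$, then $T$ contains $A*L$. *Starring* $A$ replaces this ball by $a*\partial A*L$. We denote the result by $T_A$. The new vertex $a$ is internal and simple, and simple vertices of $T$ stay simple.

A *stacked sphere* is one obtained from the boundary of a simplex by moves $P_1$.

**Results we use.** From basic PL topology [RS] we use homogeneity of connected manifolds, the disc theorem, and the fact that the closed complement of a PL $d$-ball in a PL $d$-sphere is a ball. We also use the following.

**(H)** [H] Two triangulations of a compact connected surface with the same vertex set are related, up to isotopy, by 2–2 moves. So Theorem A holds for $n=2$.

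**(TV)** (The relative Alexander theorem [TV, Theorem 3.2.B].) Let $Z$ be a subpolyhedron of a compact, dimensionally homogeneous polyhedron. Two simplicial PL triangulations of the polyhedron that coincide on $Z$ are related by starrings and inverse starrings that do not change the triangulation of $Z$.

**Induction hypothesis.** In §§3–7 we fix $n\ge3$ and assume Theorem A in dimensions $2,\dots,n-1$.

## 3. Pillows and plugs

Let $|B|+|E|=n+1$. The *pillow* $\Pi(B;E)$ consists of two copies of the simplex $BE$, glued by the identity along all facets containing $B$. The free facets of each copy form a disc $\partial B*E$.

Let $|B|=k$ with $2\le k\le n-1$, and put $A=aE$. The ball $A*\partial B$ has the disc $E*\partial B$ in its boundary. The **0–2 move** $Z_k$ glues the first simplex of $\Pi(B;E)$ to this disc. The free facets of the second simplex take the place of the disc.

After $Z_k$, the ball $A*\partial B$ and the first simplex together form $E*\partial(aB)$. The move $P_{k+1}$ turns this into $\partial E*aB$, which together with the second simplex forms $\partial A*B$. Hence
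$$P_k=P_{k+1}\circ Z_k. \tag{1}$$
In particular, $Z_k$ is a composite of inner moves.

*Proof of Corollary C from Theorem A.* By (1), the move $P_j$ and the moves $Z_k$ generate $P_j,P_{j-1},\dots,P_2$. Inverting $P_2$ gives $P_n$, and then (1) gives every inner move. For $n=4$ we need only $P_2=P_3\circ Z_2$ and $P_4=P_2^{-1}$. ∎

**Lemma 1 (sliding).** Take the pillow $\Pi(xy;E)$, with simplices $\Delta,\Delta'$, and glue a simplex $\tau=yzE$ to $\Delta$ along $yE$. Two inner moves turn this complex into the pillow $\Pi(xz;E)$, with simplices $\Delta_1,\Delta_1'$, together with a simplex $\tau_1=yzE$ glued to $\Delta_1'$ along $zE$. The free facets correspond as follows.

| facet | before | after |
|---|---|---|
| $xE$ | $\Delta$ | $\Delta_1$ |
| $zE$ | $\tau$ | $\Delta_1$ |
| $xE$ | $\Delta'$ | $\Delta_1'$ |
| $yE$ | $\Delta'$ | $\tau_1$ |
| facets of $yz*\partial E$ | $\tau$ | $\tau_1$ |

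*Proof.* Apply $P_2$ to $\Delta\cup\tau$. This gives $\Delta_1=xzE$ and $xyz*\partial E$. The latter complex and $\Delta'$ together form $xy*\partial(zE)$. Apply $P_n$ to this to get $\Delta_1'=xzE$ and $\tau_1=yzE$. ∎

We now define two operations on a simplex $\sigma=puE$ of a triangulation.

* **Tripling $\sigma$ along $pu$.** Replace $\sigma$ by three copies $\sigma_1,\sigma_2,\sigma_3$. Glue $\sigma_2$ to $\sigma_1$ along $pE$ and $uE$, and to $\sigma_3$ along its other facets. The remaining facets of $\sigma_1$ and $\sigma_3$ take the places of the facets of $\sigma$. For $n=3$ this is Matveev's V-move.

* **Attaching a plug to the facet $uE$, with apex $u$.** Take $\Pi(xy;E)$ with simplices $\Delta,\Delta'$. Fold $\Delta'$ by gluing its facet $xE$ to its facet $yE$, fixing $E$. This complex is the *plug*. Glue the facet $xE$ of $\Delta$ to the facet $uE$ of $\sigma$, and let the facet $yE$ of $\Delta$ take the former place of $uE$.

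**Lemma 2.** If $T$ has at least two simplices, then tripling a simplex or attaching a plug does not change $[T]$.

*Proof.* *Step 1.* Triple $\sigma$ along $pu$. Apply Lemma 1 with $\Delta=\sigma_2$, $\Delta'=\sigma_3$ and $\tau=\sigma_1$, using their gluing along $pE$. Thus $y=p$, while $x$ and $z$ are the corners $u$ of $\sigma_2$ and $\sigma_1$.

The other gluing of $\sigma_2$ to $\sigma_1$ becomes a fold of $\Delta_1$. By the table, the result is $\sigma$ with a plug attached to $uE$ with apex $u$. By symmetry, the following three operations give equivalent results:

* tripling along $pu$;
* attaching a plug to $uE$ with apex $u$;
* attaching a plug to $pE$ with apex $p$.

*Step 2.* Suppose the facet $uE$ of $\sigma$ is glued to a different simplex $\sigma'=quE$. Apply $Z_2$ to $\sigma\cup\sigma'$ with $B=pq$ and $a=u$. Then apply Lemma 1 with $(x,y,z)=(p,q,u)$ and $\tau=\sigma'$. The result is the tripling of $\sigma$ along $pu$.

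So the three operations of Step 1 preserve $[T]$ whenever at least one of $uE$ and $pE$ is glued to a different simplex.

*Step 3.* It remains to attach an arbitrary plug to a facet $F$ of $\sigma$ that is not glued to a different simplex. Some other facet of $\sigma$ is glued to a different simplex. Let $q\in F$ be the corner opposite that facet. By Step 2 we may attach an auxiliary plug to $F$ with apex $q$.

Now $F$ is glued to a different simplex, so we may attach the desired plug to $F$. The auxiliary plug is then attached to the unfolded simplex $\Delta$ of the desired plug. Every other facet of $\Delta$ is glued to a simplex different from $\Delta$. So Step 2, in reverse, removes the auxiliary plug. ∎

## 4. Dipoles

Let $w$ be a simple internal vertex of $T$ with link $L$. Then $T$ contains the ball $w*L$, and the vertices of $L$ correspond to the edges of $T$ at $w$.

A **dipole at $w$** is a pair of simplices $\rho=wf$ and $\tau=uf$, glued along $f$, such that

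* $\tau$ does not contain $w$, and
* the $n$ edges of $\rho$ at $w$ are distinct edges of $T$.

The second condition says that $f$ is an embedded simplex of $L$. Hence the complex $L-f$, obtained by deleting this simplex, is a ball. Two dipoles at $w$ are *disjoint* if the $2n$ edges involved are distinct.

To **cancel** the dipole is to make the substitution
$$(w*L)\cup_f\tau\ \longrightarrow\ u*(L-f).$$
Both sides are balls with boundary $(L-f)\cup(u*\partial f)$.

Equivalently, delete $\rho$ and $\tau$. Then, for each facet $g$ of $f$, let the facet formerly glued to $wg\subset\rho$ take the place of $ug\subset\tau$. Cancellation merges $w$ into $u$.

**Lemma 3.** The triangulations obtained by cancelling one or the other of two disjoint dipoles at $w$ are equivalent.

*Proof.* Let $f,f'$ be the corresponding disjoint embedded simplices of $L$. Let $N\ge2n$ be the number of vertices of $L$. Let $Y$ be the simplicial $n$-ball with simplices
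$$s_j=\{j,j+1,\dots,j+n\},\qquad 1\le j\le N-n .$$
The sphere $\partial Y$ has $N$ vertices. It contains the disjoint simplices $f_0=\{1,\dots,n\}$ and $f_0'=\{N-n+1,\dots,N\}$.

Orient $L$ and $\partial Y$, and choose orientation-preserving simplicial isomorphisms $f\to f_0$ and $f'\to f_0'$. By the disc theorem they extend to a PL homeomorphism $L\to\partial Y$.

Apply Theorem A in dimension $n-1$ to $L-f-f'$ and $\partial Y-f_0-f_0'$. We obtain inner moves, involving neither of the simplices $f,f'$, that turn $(L,f,f')$ into $(\partial Y,f_0,f_0')$.

Each of these moves $A*\partial B\to\partial A*B$ lifts to an inner move of $T$:
$$wA*\partial B\ \longrightarrow\ \partial(wA)*B=(w*\partial A*B)\cup AB .$$
The lift keeps $w$ simple, performs the given move on its link, and preserves both dipoles. The simplices and gluings of $wA*\partial B$ survive either cancellation, so the lift commutes with either cancellation. We may therefore assume that $(L,f,f')=(\partial Y,f_0,f_0')$.

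Let $T^*$ be obtained from $T$ by substituting $Y$ for $w*\partial Y$. In $T^*$, the simplex $\tau=uf$ is glued to $s_1$. Apply $P_2$ across $f$, then across $s_1\cap s_2$, then across $s_2\cap s_3$, and so on. After $j$ moves, $\tau\cup s_1\cup\dots\cup s_j$ has become
$$u*\big(\partial(s_1\cup\dots\cup s_j)-f\big).$$
The final result is the cancellation of the first dipole. Starting from the other end of $Y$ gives the cancellation of the second. So both are equivalent to $T^*$. ∎

## 5. Removing one vertex

### The complexes $Q$ and $G$

Let $F$ be an $(n-1)$-simplex with two distinguished corners $w\neq u$. We construct a complex $Q$ whose free facets are two copies of $F$.

1. Start with the plug for $F$ with apex $u$. Label its corners by the corners of $F$, giving both $x$ and $y$ the label $u$.
2. Let $c_1,\dots,c_n$ be the corners of its unfolded simplex other than $w$. Triple this simplex along $wc_1$. Triple the resulting middle copy along $wc_2$, and continue in this way up to $wc_n$. Let $\rho$ be the last middle copy.
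3. Attach a plug to the facet of $\rho$ opposite $w$, with apex a corner labelled $u$. Let $\tau$ be the unfolded simplex of this plug.

New corners inherit labels in the evident way, and all gluings preserve labels. The complex $Q$ has three properties.

**(Q1)** Corners with the same label are identified. Each label other than $u$ occurs at most once in each simplex. The label $w$ does not occur in $\tau$.

**(Q2)** For each proper face of $F$, its copies in the two free facets are identified. Distinct faces of $F$ are not identified.

**(Q3)** The $n$ edges of $\rho$ at $w$ are distinct, and none lies in a free facet.

Property (Q1) follows directly from the gluings, since $|E|=n-1\ge2$.

For (Q2), consider first a plug. Its two free facets share $E$. For $E'\subsetneq E$, the faces $xE'$ and $yE'$ are identified through the fold. Steps 2 and 3 are composites of inner moves by Lemma 2, so they do not change the identifications on the boundary. Distinct faces of $F$ have distinct sets of labels.

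For (Q3), tripling along $wc_i$ makes the edge $wc_i$ of the middle copy a new interior edge. The other edges of that copy at $w$ represent the same edges as before.

Define $G$ by deleting $\rho$ and $\tau$ from $Q$ and regluing as in a cancellation. This takes place inside $Q$: by (Q1) and (Q3), each facet of $\rho$ containing $w$ is glued to a simplex of $Q$ other than $\rho$ and $\tau$. So the free facets of $G$ are also two copies of $F$.

### Slots

Let $T$ have at least two simplices, and let $w$ be a simple internal vertex. A **slot for $w$** consists of a facet $F$ of $T$ containing $w$, a second corner $u$ of $F$, and a transverse direction to $F$. The vertex represented by $u$ is the *target* of the slot. It differs from $w$, because $w$ is simple.

To *insert* $Q$ or $G$ at the slot, unglue $F$ and glue the complex between its two sides, in the given direction.

By Lemma 2, inserting $Q$ at any facet of any triangulation with at least two simplices preserves its class. After inserting $Q$ at a slot for $w$, the vertex $w$ is still simple, and $(\rho,\tau)$ is a dipole at $w$ whose $n$ edges are new. Inserting $G$ is the same as inserting $Q$ and cancelling this dipole.

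**Lemma 4.** Inserting $G$ at a slot for $w$ gives a triangulation that is PL homeomorphic to $T$ relative to the boundary. Moreover:

1. Its vertices are those of $T$, with $w$ merged into the target.
2. Every simple internal vertex other than $w$ and the target remains simple and internal.
3. The identifications among the faces of dimension $1,\dots,n-2$ of the simplices of $T$ are unchanged.

*Proof.* Inserting $Q$ is a composite of inner moves. Cancellation replaces a ball whose only interior vertex is $w$ by a ball with no interior vertex. Together with (Q1), this proves everything except (3).

By (Q2), inserting $Q$ has property (3). Consider the cancellation. Faces of $T$ not containing $w$ lie outside the interior of the replaced ball, so they are unaffected. A face of $T$ of positive dimension containing $w$ has the form $w*g$, for a face $g$ of the link. By (Q3), $g$ is disjoint from $f$. So this face corresponds to the interior face $u*g$ of the new ball, and different $g$ give different faces. ∎

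**Proposition 5.** The class obtained by inserting $G$ at a slot for $w$ does not depend on the slot. Denote it by $r_w(T)$. It has the following properties.

(a) If $T'$ is obtained from $T$ by an inner move and $w$ is simple in both, then $r_w(T)=r_w(T')$.

(b) If $T_0$ has at least two simplices, and $T$ is obtained from $T_0$ by a move $P_1$ creating $w$, then $r_w(T)=[T_0]$.

*Proof.* Given two slots, insert a copy of $Q$ at each. If they use the same facet, insert the copies one after the other. This gives two disjoint dipoles at $w$.

Cancelling either dipole gives $T$ with $G$ at one slot and $Q$ at the other. The remaining $Q$ can be removed by Lemma 2. Independence of the slot now follows from Lemma 3.

(a) In an inner move, every vertex of $A*\partial B$ lies in a free facet of that ball. So some slot for $w$ uses a facet that is not interior to the ball. Inserting $G$ there commutes with the move.

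(b) Let $\sigma$ be the subdivided simplex. Some facet $f'$ of $\sigma$ is glued in $T_0$ to a different simplex $\tau'$. Then $(wf',\tau')$ is a dipole in $T$. Cancelling it gives the same result as applying $P_2$ to $\sigma\cup\tau'$ in $T_0$.

Choose a slot in a facet separating two simplices of $w*\partial\sigma$ other than $wf'$, and insert $Q$ there. This gives a second dipole, disjoint from the first. Cancelling the second gives a representative of $r_w(T)$. Cancelling the first gives the result of the move $P_2$ on $T_0$ with $Q$ inserted, which is equivalent to $T_0$. Apply Lemma 3. ∎

### Removing the vertex created by a starring

The next identity is familiar from proofs of Pachner's theorem; compare [Li].

**Lemma 6.** Let $J=\{j_1,\dots,j_p\}$, $X$ and $D$ be disjoint nonempty sets with $n+3$ elements in total. Then $p$ Pachner moves transform $\partial J*X*\partial D$ into $\partial J*\partial X*D$, through simplicial complexes. The $i$-th move is $A_i*\partial B_i\to\partial A_i*B_i$, where
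$$A_i=X\cup\{j_{i+1},\dots,j_p\},\qquad B_i=D\cup\{j_1,\dots,j_{i-1}\}.$$

*Proof.* Write $[s,t]$ for the simplex that omits $s$ and $t$. Let $K_i$ have the simplices

* $[j_l,x]$ for $l\le i$ and $x\in X$;
* $[j_l,d]$ for $l>i$ and $d\in D$;
* $[j_l,j_{l'}]$ for $l\le i<l'$.

Then $K_0$ and $K_p$ are the two given complexes. To pass from $K_{i-1}$ to $K_i$, we remove the simplices $[j_i,t]$ with $t\in B_i$ and add those with $t\in A_i$. This is the stated move. It is a move of simplicial complexes, because every simplex of $K_{i-1}$ omits an element of $B_i$. ∎

**Proposition 7.** Let $T$ have at least two simplices. Let $A$ be a simple interior face of positive dimension, and let $a$ be the new vertex of $T_A$. Suppose that $A$ is an $n$-simplex, or that its link $L$ has at least $\dim L+2$ vertices. Then $r_a(T_A)=[T]$.

*Proof.* If $A$ is an $n$-simplex, this is Proposition 5(b). Otherwise let $d=\dim L$, so that $0\le d\le n-2$.

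The sphere $L$ can be reduced to the boundary of a $(d+1)$-simplex by Pachner moves that create no vertex. This is clear for $d\le1$. For $d\ge2$, use Theorem A in dimension $d$ to turn $L$ into a stacked sphere with the same number of vertices, and then remove vertices.

Let $C*\partial D\to\partial C*D$ be the first of these moves, so $|C|\ge1$ and $|D|\ge2$. It lifts to the inner move
$$AC*\partial D\ \longrightarrow\ (A*\partial C*D)\cup(\partial A*CD)$$
of $T$. Call the result $T^1$. In $T^1$ the face $A$ is still simple, and its link has undergone the given move.

The triangulations $T_A$ and $T^1_A$ differ by the substitution
$$\partial A*aC*\partial D\ \longrightarrow\ \partial A*\partial(aC)*D .$$
By Lemma 6 this is a composite of Pachner moves. They are inner, since $|aC|\ge2$ and $|D|\ge2$. They keep $a$ simple, since $a$ is not identified with any other vertex of this simplicial ball. So $r_a(T_A)=r_a(T^1_A)$ by Proposition 5(a), while $[T]=[T^1]$.

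Repeating this step, we may assume $L=\partial J$ for a set $J$. Apply Lemma 6 with $X=A$ and $D=\{a\}$. It expresses the starring of $A$ as a move $P_1$ creating $a$, followed by inner moves that keep $a$ simple. Proposition 5(a) and (b) finish the proof. ∎

## 6. Removing many vertices

Call a pair $(K,V)$ **admissible** if $K$ is a triangulation with at least two simplices, $V$ is a nonempty set of its vertices, and every vertex outside $V$ is simple and internal.

A **forest** $\alpha$ assigns a slot to each vertex outside $V$, in such a way that repeatedly passing to the target always leads into $V$. If several of the slots use the same facet, the forest also specifies their order across that facet.

Let $K^\alpha$ be the result of inserting $G$ at all these slots. As a complex, it does not depend on which insertion is carried out first.

Carry out the insertions from $V$ outwards. Then at each step the target has already been merged into $V$. By Lemma 4, the vertices not yet treated remain simple and internal. So $K^\alpha$ is a triangulation of the same space, with the same boundary and with vertex set $V$.

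A vertex $w\notin V$ is a *leaf* if it is not the target of any slot of $\alpha$. A leaf can be treated last. Hence, for a leaf $w$,
$$[K^\alpha]=r_w(K^{\alpha-w}), \tag{2}$$
where $K^{\alpha-w}$ is the result of all the other insertions.

**Proposition 8.** The class $R(K,V)=[K^\alpha]$ does not depend on $\alpha$.

*Proof.* Let two forests be given. Form a directed multigraph $\Gamma$ on the vertices of $K$, in which a slot gives an arc from its vertex to its target. Take as arcs the slots of the first forest, the slots of the second, and one further copy of every possible slot.

In each facet, order all these arcs in a way that extends the two given orders. It suffices to prove that all forests in $\Gamma$ give the same class.

By (2), two forests that differ only in the arc leaving a leaf give the same class.

Next, if $x\notin V$, then every other vertex has a directed path to $V$ that avoids $x$. Indeed, an edge path through $x$ can be rerouted through the link of $x$. This link is connected, and its image avoids $x$ because $x$ is simple.

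For forests $\alpha,\beta$ in $\Gamma$, let $C\supseteq V$ be the set of vertices whose paths to $V$ consist of the same arcs in both. We use downward induction on $|C|$. If $C$ contains every vertex, then $\alpha=\beta$.

Otherwise, choose an arc $e$ of $\alpha$ from some $x\notin C$ into $C$. Choose also an arc $e'$ of $\beta$ from some $y\notin C$ into $C$.

* Suppose $x\ne y$. Extend the common forest on $C$, together with $e$ and $e'$, to a forest $\gamma$. The induction hypothesis applies to $(\alpha,\gamma)$ and to $(\gamma,\beta)$.
* Suppose $x=y$. Extend the common forest on $C$ to a forest $\gamma$ in $\Gamma-x$. Then $\gamma+e$ and $\gamma+e'$ differ only at the leaf $x$. The induction hypothesis applies to $(\alpha,\gamma+e)$ and to $(\gamma+e',\beta)$. ∎

**Proposition 9.** Let $(K,V)$ be admissible, and let $A$ be a simple interior face of positive dimension. Then $(K_A,V)$ is admissible and $R(K_A,V)=R(K,V)$.

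*Proof.* Admissibility is clear. Suppose first that $A$ satisfies the hypothesis of Proposition 7.

Every edge other than $A$ lies in a facet that does not contain $A$. To see this, take a simplex containing the edge. If $A$ occurs in that simplex, take the facet opposite a corner of this unique occurrence that is not on the edge.

The edges other than $A$ also connect all the vertices, since at most one edge of each simplex is excluded. So there is a forest $\alpha$ whose slots use only facets not containing $A$.

These facets survive in $K_A$. In $T=K^\alpha$, the face $A$ is still simple and has the same link, because no gluing of a facet containing $A$ has changed. Adding any slot for $a$ to $\alpha$ gives a forest for $K_A$ in which $a$ is a leaf. By (2) and Proposition 7,
$$R(K_A,V)=r_a(T_A)=[T]=R(K,V).$$

It remains to treat a link $L$ with fewer than $\dim L+2$ vertices. In this case $\dim L\ge1$. We use downward induction on the number of vertices of $L$.

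Choose a simplex $C$ of $L$, and let $K^+$ be obtained from $K$ by starring the $n$-simplex $AC$. In $K^+$ the face $A$ is simple, and its link has one more vertex. Moreover
$$(K^+)_A=(K_A)_{aC},$$
since on both sides $AC$ is replaced by $b*\partial A*\partial(aC)$, where $b$ is the other new vertex.

The face $aC$ of $K_A$ is simple and has link $\partial A$. So the case already proved applies to the starrings of $AC$ and of $aC$. With the induction hypothesis, this gives
$$R(K,V)=R(K^+,V)=R((K^+)_A,V)=R(K_A,V).\qquad∎$$

## 7. Proof of Theorem A

The map $h$ matches the boundary vertices. It also matches the ideal vertices, since these are exactly the points where the space is not a PL manifold. So $T$ and $T'$ have equally many internal vertices.

By homogeneity, we may change $h$ away from the boundary so that it carries the vertex set $V$ of $T$ onto the vertex set $V'$ of $T'$. By definition, $R(T,V)=[T]$ and $R(T',V')=[T']$.

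Star all interior faces of $T$ of positive dimension, in order of decreasing dimension. We check that each face $A$ is simple when its turn comes. At that moment, every simplex is the join of an unstarred face $C$ of an original simplex with some new vertices. If $A$ occurs in $C$, then $C$ is interior and unstarred. Hence $\dim C\le\dim A$, and $C$ is the only occurrence of $A$ in that simplex.

After this round, every simplex has the form $Ba_1\cdots a_l$. Here $B$ is a vertex or a boundary face of $T$, and the $a_i$ are the centres of a chain of faces of increasing dimension. Since $\partial T$ is simplicial, the corners of each simplex now represent distinct vertices.

Perform a second such round. Its faces are described by chains in the same way. All faces of the previous triangulation are embedded and the boundary is simplicial, so each face is now determined by its vertices.

We have obtained a simplicial triangulation $K$ with $\partial K=\partial T$. By Proposition 9, $R(K,V)=[T]$. Construct $K'$ from $T'$ in the same way.

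Identify the two spaces by $h$. Then $K$ and $K'$ coincide on $Z=\partial T\cup V$. By (TV), they are related by starrings of interior faces of positive dimension, and their inverses, without removing any vertex of $V$.

In a simplicial complex every face is simple. So all the intermediate pairs are admissible, and Proposition 9 applies at each step. Therefore
$$[T]=R(K,V)=R(K',V')=[T'].$$
This completes the induction on $n$. ∎

## 8. Proof of Theorem B

**The case $2k\ne n+2$.** The move $P_j$ changes the vector of face numbers by a vector $\delta_j$ that depends only on $j$ and $n$. We have $\delta_{n+2-j}=-\delta_j$. In particular $\delta_j=0$ if $2j=n+2$.

For $2j<n+2$, the first nonzero entry of $\delta_j$ is in dimension $j-1$. So these vectors are linearly independent. Hence two triangulations that differ by one move $P_k$ cannot be connected by moves other than $P_k^{\pm1}$.

Such a pair exists with the required number of vertices. Take a triangulation with vertex set $V$, the vertex set of $T$, and with at least two simplices. For example, take $K^\alpha$ for a simplicial subdivision $K$ of $T$. Apply $P_2$, obtaining a ball $pq*\partial F$ with $|F|=n$. For any $B\subseteq F$ with $|B|=k$, this ball contains $pq(F\setminus B)*\partial B$, to which $P_k$ applies.

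**The case $n=2k-2$.** Here $k\ge3$. Each $(k-1)$-dimensional face has $k$ *sides*, which are $(k-2)$-dimensional faces.

Call a set $S$ of $(k-1)$-faces *thick* if every side of a member of $S$ occurs at least $k+2$ times as a side of members of $S$, counted with multiplicity. A union of thick sets is thick. Let $c(T)$ be the size of the largest thick set.

We claim that $c$ is unchanged by a move $A*\partial B\to\partial A*B$ with $|B|\le k-1$.

Every removed face contains $A$, so it has at least $k+1$ corners. Thus all old faces of dimension at most $k-1$ survive.

Every new $(k-1)$-face contains $B$, so it has a side containing $B$. That side is interior to the simplicial ball $\partial A*B$, which has $2k$ vertices. It therefore occurs as a side at most $2k-(k-1)=k+1$ times. So no new face belongs to a thick set, which proves the claim.

Taking inverses, we see that $c$ is invariant under every Pachner move except $P_k$.

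Now let $K$ be an iterated barycentric subdivision of $T$, subdivided at least three times. Then $K$ is a flag simplicial complex: every set of pairwise adjacent vertices spans a face. The link of each $(k-2)$-face is a flag $(k-1)$-sphere. It is therefore not the boundary of a simplex, and so it has at least $k+2$ vertices. Hence the set of all $(k-1)$-faces of $K$ is thick.

Choose a forest $\alpha$ for $(K,V)$. Since $1\le k-2<k-1\le n-2$, Lemma 4(3) shows that these faces remain distinct and form a thick set in $K^\alpha$.

The triangulation $K^\alpha$ has vertex set $V$, and $c(K^\alpha)$ becomes arbitrarily large as $K$ is subdivided further. So there are infinitely many classes. ∎
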